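# Bounded extremum seeking for linear time-varying systems: exact region of attraction, exact ultimate bound, and global stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Scheinker–Krstić bounded extremum seeking law for linear time-varying plants with unknown control direction, in the setting of Mazenc, Malisoff and Fridman. We determine, to leading order in the dither frequency, both the robust region of attraction and the worst-case ultimate bound. The region is governed by an explicit nonlinear limit system with phase locking, whose linearization is the usual Lie bracket system. For dissipative plants with analytic coefficients, we prove global stability at a fixed frequency for every noise amplitude below π/2. This threshold is sharp, and the global result fails for $C^\infty$ coefficients.

## 1. Setting and previous results

Consider

$$\dot x=A(t)x+\sqrt\omega\,B(t)\cos\big(\omega t+\theta_0+x^\top Kx+\delta(t)\big)+d(t),\qquad x\in\mathbb R^n. \tag{1}$$

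Here $K$ is symmetric positive definite and $\theta_0$ is an arbitrary constant. The noise $\delta$ and the disturbance $d$ are measurable, with $|\delta|\le\bar\delta$ and $|d|\le\bar d$. Put

$$H=A-BB^\top K,\qquad S=KA+A^\top K,\qquad G=HB-\dot B.$$

We assume throughout:

* **(H1)** $A$ is bounded and measurable, and $B:[0,\infty)\to\mathbb R^n$ is bounded and Lipschitz.
* **(H2)** The transition matrix of $H$ satisfies $|\Phi(t,s)|\le Me^{-\lambda(t-s)}$ for $t\ge s\ge0$, with $\lambda>0$.

Assumptions 1–2 of [1] imply (H1)–(H2), with $\lambda=q/2$ and $M=(\bar p/\underline p)^{1/2}$. The small parameter of [1] is $2\pi/\omega$. We write

$$E=\omega^{-1/2}+\sqrt\omega\,\bar\delta+\bar d,\qquad \eta=E/\sqrt\omega.$$

**Known results.** Scheinker and Krstić [2,3] introduced this approach and proved semiglobal practical stability; see also [4]. Zhang and Fridman [5,6] obtained constructive regional estimates by a time-delay method. In [6] they allow an arbitrary constant measurement offset and small discontinuous noise.

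The main theorem of [1] is a quantitative result for general time-varying $A$ and $B$. It requires $E=O(1)$ and $|x(0)|=O(\omega^{1/4})$. It gives a decay rate below $q/4$ and an ultimate bound of order $\sqrt E$. Optimizing the free weights in [1, Remark 6] improves this to a radius $c\sqrt\omega$ and a bound $CE$, for some constants $c,C$. We take this optimized version as the benchmark and do not claim these two orders as new.

Abdelgalil and Poveda [7] proved global practical stability for extremum seeking on static maps. Their theorem for the bounded law assumes that the cost has a bounded gradient, which excludes $x^\top Kx$. Suttner and Dashkovskiy [8] pointed out that dithers of amplitude $\sqrt\omega$ amplify noise, and analyzed a different scheme. Karafyllis and Krstić [9] give nonlocal results for the classical scheme on scalar static maps.

To my knowledge, no earlier result identifies the region of attraction or the ultimate bound of (1), or proves global stability for this class.

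## 2. New results

### The limit system

Set

$$\mu=1/\omega,\quad X=\sqrt\mu\,x,\quad w=\sqrt\mu\,d,\quad \bar w=\sqrt\mu\,\bar d,\quad V=X^\top KX,\quad \theta=\theta_0+\frac{t+V}{\mu}.$$

Then $\eta=\mu+\bar\delta+\bar w$. Define

$$a(t,X)=1+X^\top S(t)X,\qquad b(t,X)=2B(t)^\top KX,\qquad v=\cos(\theta+\delta).$$

System (1) becomes

$$\dot X=AX+Bv+w,\qquad \mu\dot\theta=1+\dot V=a+bv+2X^\top Kw. \tag{2}$$

Without disturbances, the fast equation is Adler's phase-locking equation [10]. Its rotation number is

$$\rho(a,b)=\operatorname{sgn}(a)\sqrt{(a^2-b^2)_+}.$$

Define

$$F(a,b)=\begin{cases}\{-b/(a+\rho(a,b))\},&|a|>|b|,\\ \{-a/b\},&|a|\le|b|,\ b\ne0,\\ [-1,1],&a=b=0.\end{cases}$$

Every $u\in F(a,b)$ satisfies

$$a+bu=\rho(a,b),\qquad |u|\le1,\qquad |au|\le|b|. \tag{3}$$

A *limit solution* is a locally absolutely continuous $X$ such that, for some measurable $u$,

$$\dot X=AX+Bu,\qquad u(t)\in F\big(a(t,X),b(t,X)\big)\quad\text{a.e.} \tag{4}$$

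By (3), limit solutions satisfy

$$\dot V=\rho(a,b)-1. \tag{5}$$

Let $\mathcal R$ be the set of $X_0$ such that every limit solution on $[0,\infty)$ with $X(0)=X_0$ tends to $0$.

### The region of attraction

**Theorem 1.** The set $\mathcal R$ is an open neighborhood of $0$. For a compact set $Q\subset\mathbb R^n$, the following are equivalent.

1. $Q\subset\mathcal R$.
2. There are $C,\eta_0>0$ such that, whenever $\eta\le\eta_0$, all solutions of (1) with $x(0)\in\sqrt\omega\,Q$ satisfy
$$|x(t)|\le Ce^{-\lambda t}|x(0)|+CE\qquad(t\ge0). \tag{6}$$
3. For each $\varepsilon>0$ there are $T,\eta_0>0$ such that, whenever $\eta\le\eta_0$, all solutions of (1) with $x(0)\in\sqrt\omega\,Q$ satisfy $|x(t)|\le\varepsilon\sqrt\omega$ for $t\ge T$.

Thus the full rate $\lambda=q/2$ holds on every compact part of $\mathcal R$. Outside $\mathcal R$, even the weak property 3 fails.

**Corollary 2.**

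(a) Suppose $S\le2\kappa KBB^\top K$ for all $t$, with $0\le\kappa<1$. Let $\beta_K=\sup_tB^\top KB$. Then
$$\{X:\kappa^2\beta_K\,X^\top KX<1-\kappa\}\subset\mathcal R.$$

(b) Let $n=1$, with constant coefficients and $0<A<KB^2$. Then $\mathcal R=(-r_*,r_*)$, where
$$r_*=\frac{|B|}{A}\sqrt{1-\frac{A}{KB^2}}.$$
If $|X_0|>r_*$, then for all sufficiently small $\eta$ every solution with $x(0)=\sqrt\omega X_0$ diverges.

In case (b), for any choice of weights, the conditions of [1] force the certified radius to satisfy $\sigma_0\le q\underline p/c_3\le\sqrt\omega/(2K|B|)$, in the notation of [1]. The true radius $r_*\sqrt\omega$ is larger by a factor that tends to infinity with $K$.

### The ultimate bound

Let $\mathcal U(x_0)=\sup_{\delta,d}\limsup_{t\to\infty}|x(t)|$ be the worst-case ultimate bound from $x(0)=x_0$. Define

$$\Gamma(t,p)=\frac{|p^\top B(t)|}{\sqrt\omega}+\frac2\pi\sqrt\omega\,\bar\delta\int_0^t|p^\top\Phi(t,s)B(s)|\,ds+\bar d\int_0^t|\Phi(t,s)^\top p|\,ds,$$

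$$\mathcal U_0=\limsup_{t\to\infty}\max_{|p|=1}\Gamma(t,p),\qquad m(\mu)=\sup_{|t-s|\le\mu}|G(t)-G(s)|.$$

We use a bounded representative of $\dot B$, so $m$ is bounded.

**Theorem 3.** For each compact $Q\subset\mathcal R$ there are $C,\eta_0>0$ such that, for $\eta\le\eta_0$ and $x_0\in\sqrt\omega\,Q$,

$$|\mathcal U(x_0)-\mathcal U_0|\le C\big(\eta E+\omega^{-1/2}m(1/\omega)\big).$$

If $G$ is uniformly continuous and $B(t)\not\to0$, then $\mathcal U(x_0)/\mathcal U_0\to1$ as $\eta\to0$, uniformly in $x_0$.

For a constant scalar plant,

$$\mathcal U_0=\frac{|B|}{\sqrt\omega}+\frac{\frac2\pi|B|\sqrt\omega\,\bar\delta+\bar d}{KB^2-A}.$$

For $\bar\delta>0$, this is minimized at $\omega=\pi(KB^2-A)/(2\bar\delta)$.

### Global stability

Call $(A,B)$ *uniformly analytic* if both functions extend to bounded holomorphic functions on $\{z\in\mathbb C:\operatorname{dist}(z,[0,\infty))<\varrho\}$ for some $\varrho>0$. Constants and trigonometric polynomials qualify.

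**Theorem 4.** Suppose that $(A,B)$ is uniformly analytic, $S(t)\le0$ for all $t$, and $\bar d=0$. For every $\delta_*\in[0,\pi/2)$ there are $\omega_0,C>0$ such that, for all $\omega\ge\omega_0$, all $\bar\delta\le\delta_*$, and **all** $x(0)\in\mathbb R^n$,

$$|x(t)|\le Ce^{-\lambda(t-\tau)_+}|x(0)|+CE,\qquad \tau=C|x(0)|^2/\omega.$$

This covers driftless plants and undamped oscillators whose energy is $x^\top Kx$. By Corollary 2(b), the hypothesis $S\le0$ cannot be omitted. The other features are also sharp.

**Proposition 5.** Let $d=0$.

(a) If $S\equiv0$ and $\bar\delta=\pi/2$, then from every initial state some admissible noise keeps $x^\top Kx$ constant.

(b) If $S\equiv0$ and $\delta=0$, then $x(t)^\top Kx(t)\ge x(0)^\top Kx(0)-\omega t-\pi$. So the order of $\tau$ is optimal.

(c) Let $n=1$, $A=0$, $K=1$, $\delta=0$, and $B(t)=e^{-1/\sin^2t}\sin(1/\sin t)$, extended by zero. This $B$ is smooth and periodic, and (H1)–(H2) hold. Yet for every $\omega>0$, all solutions with sufficiently large $|x(0)|$ diverge.

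In the proofs, constants $C$ and constants in $O(\cdot)$ do not depend on $\mu,\bar\delta,\bar w,\theta_0$ or the disturbance signals. The mean of a periodic function $\varphi$ is $\langle\varphi\rangle$.

## 3. An explicit local estimate

We use a rescaled variant of the change of variables in [1]. Put

$$y=b/2,\qquad e=v-\cos\theta,\qquad r=X^\top SX+2ye+2X^\top Kw,\qquad \psi=2y\cos\theta+r.$$

Then $|e|\le\bar\delta$ and $\mu\dot\theta=1+\psi$. Let

$$g=\sin\theta-\tfrac y2\sin2\theta,\qquad h=-r\cos\theta+y\psi\cos2\theta+\tfrac\mu2\dot y\sin2\theta.$$

Differentiating and using $2\cos^2\theta=1+\cos2\theta$ gives $\mu\dot g=\cos\theta+y-h$. Hence $Z=X-\mu Bg$ satisfies the exact equation

$$\dot Z=HZ+f,\qquad f=\mu Gg+B(e+h)+w. \tag{7}$$

Let $\bar A,\bar B,\bar D,\bar S,\bar G,\ell$ bound the norms of $A,B,\dot B,S,G,KB$, respectively. For $R>0$ set

$$\begin{aligned}
\sigma&=\mu\bar B(1+\ell R/2),\\
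f_0&=\bar B\bar\delta+\bar w+\mu\bar G(1+\ell R/2)+\tfrac\mu2\bar B\big[(|K|\bar D+\ell\bar A)R+\ell(\bar B+\bar w)\big],\\
L&=\bar B\big[(1+\ell R)(\bar SR+2|K|\bar w)+2\ell(\bar\delta+\ell R)\big],\\
\nu&=\lambda-ML,\qquad U=M(f_0+L\sigma)/\nu.
\end{aligned}$$

**Lemma 6.**

(a) If $\nu>0$ and $\sigma+\max\{M(|X(t_0)|+\sigma),U\}<R$, then
$$|X(t)|\le Me^{-\nu(t-t_0)}(|X(t_0)|+\sigma)+U+\sigma\qquad(t\ge t_0).$$

(b) There are $r_0,\eta_*,C>0$ such that, if $\eta\le\eta_*$ and $|X(t_0)|\le r_0$, then
$$|X(t)|\le Ce^{-\lambda(t-t_0)}|X(t_0)|+C\eta\qquad(t\ge t_0).$$

*Proof.* (a) While $|X|\le R$, we have $|g|\le1+\ell R/2$ and

$$\begin{aligned}
|r|&\le(\bar SR+2\ell\bar\delta+2|K|\bar w)|X|,\\
|y\psi|&\le\ell R(\bar SR+2\ell+2|K|\bar w)|X|,\\
|\dot y|&\le(|K|\bar D+\ell\bar A)R+\ell(\bar B+\bar w).
\end{aligned}$$

Thus $|X-Z|\le\sigma$ and $|f|\le f_0+L\sigma+L|Z|$. Variation of constants and Gronwall's inequality give

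$$|Z(t)|\le e^{-\nu(t-t_0)}M(|X(t_0)|+\sigma)+(1-e^{-\nu(t-t_0)})U.$$

By hypothesis, $|X|$ therefore never reaches $R$, and the estimate holds for all $t\ge t_0$.

(b) Choose $R\le1$ and $\eta_*$ so that $ML\le\lambda/4$, and put $r_0=R/(2M)$. Since $\sigma,U=O(\eta)$, part (a) applies after decreasing $\eta_*$. It gives

$$|X(t)|\le Me^{-3\lambda(t-t_0)/4}|X(t_0)|+C\eta.$$

The formula for $f$ then shows

$$|f|\le C(\eta+|X|^2)\le C\eta+Ce^{-3\lambda(t-t_0)/2}|X(t_0)|^2.$$

A second application of variation of constants to (7) proves (b). ∎

**Example.** For $A=1$, $B=\cos500t$, $K=20$, $2\pi/\omega=10^{-8}$ and no disturbances, [1] reports the radius $10.87$ and the ultimate bound $0.0137$.

Here we may take $M=e^{0.02}$, $\lambda=9$, $\ell=20$, $\bar S=40$, $\bar D=500$ and $\bar G=501$. With $R=10^{-2}$ we get $L=8.48$ and $U<1900\mu$, so Lemma 6(a) covers $|x(0)|\le240$. Applying it again at a later time with $R=10^{-5}$ gives $\limsup|x|<60\sqrt\mu<0.0024$. The leading term in Theorem 3 is $\mathcal U_0\approx4.0\times10^{-5}$.

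## 4. Averaging the phase equation

When $|X|$ is of order one, the phase can stop or reverse, and (7) is no longer a small perturbation of $\dot Z=HZ$. We use weak limits instead, in the spirit of [11], and identify them with approximate correctors.

**Lemma 7.** Let $\alpha,\beta\in L^\infty(0,T)$ and $\mu_j\to0$. Let $\theta_j$ be absolutely continuous, with

$$\mu_j\dot\theta_j-\alpha-\beta\cos\theta_j\to0\quad\text{in }L^1(0,T).$$

Then every weak-* limit point $u$ of $\cos\theta_j$ satisfies $u\in F(\alpha,\beta)$ a.e.

*Proof.* Fix $(a_0,b_0)\ne(0,0)$. Write $F(a_0,b_0)=\{u_0\}$ and $\phi(\theta)=a_0+b_0\cos\theta$. We claim that for each $\varepsilon>0$ there is a periodic $C^1$ function $\chi$ with

$$|\cos\theta-u_0-\chi'(\theta)\phi(\theta)|\le\varepsilon\quad\text{for all }\theta. \tag{8}$$

If $|a_0|>|b_0|$, take $\chi'=(\cos\theta-u_0)/\phi$. This has mean zero. That is clear for $b_0=0$. Otherwise $\chi'=(1-\rho/\phi)/b_0$ by (3), and $\langle1/\phi\rangle=1/\rho$, where $\rho=\rho(a_0,b_0)$.

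If $|a_0|\le|b_0|$, then $\cos\theta-u_0=\phi/b_0$. For $\zeta>0$ take

$$\chi'=\frac1{b_0}\Big(1-\frac{c_\zeta}{\zeta+|\phi|}\Big),\qquad c_\zeta=\Big\langle\frac1{\zeta+|\phi|}\Big\rangle^{-1}.$$

This has mean zero, and the left side of (8) is at most $c_\zeta/|b_0|$. Since $\phi$ is Lipschitz and has a zero, $c_\zeta\to0$ as $\zeta\to0$. The claim follows.

Now let $t$ be a Lebesgue point of $\alpha,\beta,u$ with $(a_0,b_0):=(\alpha(t),\beta(t))\ne(0,0)$. On $I=[t,t+s]$, (8) gives

$$\Big|\int_I(\cos\theta_j-u_0)\Big|\le\varepsilon s+2\mu_j\|\chi\|_\infty+\|\chi'\|_\infty\int_I|\mu_j\dot\theta_j-\phi(\theta_j)|.$$

Passing to the limit,

$$\Big|\int_I(u-u_0)\Big|\le\varepsilon s+\|\chi'\|_\infty\int_I\big(|\alpha-a_0|+|\beta-b_0|\big).$$

Divide by $s$, let $s\to0$, and then let $\varepsilon\to0$. This gives $u(t)=u_0$. Where $\alpha=\beta=0$, we need only $|u|\le1$, which holds a.e. ∎

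**Lemma 8.** Let $X_j$ solve (2) on $[0,T]$, with $\eta_j\to0$ and $X_j(0)$ bounded. The coefficients may depend on $j$, provided they converge uniformly to bounded $(A,B)$. Then a subsequence converges uniformly to a limit solution for $(A,B)$.

*Proof.* Since $|v|\le1$, the $X_j$ are uniformly bounded and uniformly Lipschitz. Along a subsequence, $X_j\to X$ uniformly and $\cos\theta_j\to u$ weak-*. Since $\delta_j,w_j\to0$ uniformly, we obtain $\dot X=AX+Bu$. By (2), Lemma 7 applies with $\alpha=a(t,X(t))$ and $\beta=b(t,X(t))$. ∎

For fixed coefficients, a diagonal argument gives locally uniform convergence on $[0,\infty)$. In particular, limit solutions exist from every initial state.

## 5. The region of attraction

### Proof of Theorem 1

**1 ⇒ 2.** We claim that there are $T$ and $\eta_0\in(0,\eta_*]$ with the following property. If $\eta\le\eta_0$ and $\operatorname{dist}(X(0),Q)\le\eta_0$, then $|X(t)|\le r_0$ for some $t\le T$.

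Otherwise there are solutions $X_j$ with $\eta_j\to0$, $\operatorname{dist}(X_j(0),Q)\to0$, and $|X_j|>r_0$ on $[0,j]$. Lemma 8 gives a limit solution that starts in $Q$ and has $|X|\ge r_0$ for all time. This contradicts $Q\subset\mathcal R$.

If $|X(0)|\le r_0$, Lemma 6(b) gives (6). Otherwise $|X(t)|\le C\le C|X(0)|/r_0$ on $[0,T]$, and we apply Lemma 6(b) from the entrance time. This proves (6), in fact on a compact neighborhood of $Q$.

**2 ⇒ 3** is immediate.

**3 ⇒ 1.** Solutions of (4) need not be unique. We show that each one is approximated by true solutions with a small disturbance.

Let $(\bar X,u)$ be a limit solution with $\bar X(0)\in Q$. By (3), $|u|\le C|\bar X|$. So $\bar X$ either vanishes identically or never vanishes, and we may assume the latter.

Fix $t_1>0$ and a small $\kappa>0$. Constants in this step may depend on $\bar X$ and $t_1$, but not on $\kappa$. Write $\bar a,\bar b$ for $a,b$ along $\bar X$, and put

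$$(\alpha,\beta)=\begin{cases}(\bar a,\bar b),&(\bar a,\bar b)\ne(0,0),\\(-\kappa u,\kappa),&(\bar a,\bar b)=(0,0).\end{cases}$$

Then $F(\alpha,\beta)=\{u\}$ a.e. On $[0,t_1]$, define $\vartheta$ and $Y$ by

$$\begin{aligned}
\mu\dot\vartheta&=\alpha+\beta\cos\vartheta,&\vartheta(0)&=\theta_0+V(\bar X(0))/\mu,\\
\dot Y&=AY+B\cos\vartheta,&Y(0)&=\bar X(0).
\end{aligned}$$

By Lemma 7, $\cos\vartheta\to u$ weak-* as $\mu\to0$. Hence $Y\to\bar X$ uniformly.

The defect $D=\mu(\vartheta-\theta_0)-t-V(Y)$ satisfies $D(0)=0$ and

$$\dot D=\alpha-a(t,Y)+(\beta-b(t,Y))\cos\vartheta.$$

So $|\dot D|\le3\kappa$ for small $\mu$. The function $V(Y)$ is uniformly Lipschitz and bounded away from zero. Therefore, for small $\kappa$, the function $\gamma=(1+D/V(Y))^{1/2}$ is well defined and satisfies $|\gamma-1|+|\dot\gamma|\le C\kappa$.

Set $X=\gamma Y$. Then $X(0)=\bar X(0)$, and $\theta_0+(t+V(X))/\mu=\vartheta$ exactly. Moreover,

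$$\dot X=AX+B\cos\vartheta+w,\qquad w=(\gamma-1)B\cos\vartheta+\dot\gamma Y,\qquad |w|\le C\kappa.$$

Extend $w$ by zero after $t_1$. Then $X$ is a true solution of (2), with $\delta=0$ and $\eta=\mu+C\kappa$.

Given $\varepsilon$, take $T$ from statement 3 and any $t_1\ge T$. For small $\kappa$ and $\mu$ we have $|X(t_1)|\le\varepsilon$. Letting $\mu\to0$ and then $\kappa\to0$ gives $|\bar X(t_1)|\le\varepsilon$. Hence $\bar X\to0$.

**Openness.** The only limit solution from $0$ is zero, so $0\in\mathcal R$. If $X_0\in\mathcal R$, the first step proves statement 2 on a compact neighborhood of $X_0$. By 2 ⇒ 3 ⇒ 1, that neighborhood lies in $\mathcal R$. ∎

For fixed $\mu$, the signal $w$ can be approximated in $L^1(0,t_1)$ by continuous signals with the same bound. So the theorem also holds for the piecewise continuous disturbances used in [1].

### Proof of Corollary 2

(a) We have $y^2\le\beta_KV$ and $a\le1+2\kappa y^2$, and $\rho$ is nondecreasing in $a$. In the stated set, $c:=1-\kappa-\kappa^2\beta_KV$ is positive. By (5),

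$$\dot V\le\sqrt{\big((1+2\kappa y^2)^2-4y^2\big)_+}-1\le\sqrt{(1-4cy^2)_+}-1\le-\min\{1,2cy^2\}.$$

So $V$ is nonincreasing, $c$ is nondecreasing, and the set is invariant. As $y$ is bounded, it follows that $y\in L^2(0,\infty)$.

Where $a\ge1/2$, (3) gives $|u|\le4|y|$. Where $a<1/2$, we have $\dot V\le-1/2$, so these times form a set of finite measure. Thus $u\in L^2$. Finally, $\dot X=HX+B(u+y)$ and (H2) imply $X\to0$.

(b) Part (a), with $\kappa=A/(KB^2)$, gives $(-r_*,r_*)\subset\mathcal R$. Here $a>0$ and

$$a^2-b^2=1+4K^2A^2X^2(X^2-r_*^2).$$

By (3), $\pm r_*$ are equilibria of (4). If $|X_0|>r_*$, then (5) gives $\dot V\ge c(X_0)>0$ along every limit solution from $X_0$. Hence $\mathcal R=(-r_*,r_*)$.

In the latter case, all these limit solutions satisfy $|X|>(|B|+2)/A$ at a common time. By Lemma 8, for small $\eta\le1$ the true solutions satisfy $|X|>(|B|+1)/A$ at that time. From then on $\frac d{dt}|X|\ge A|X|-|B|-1$, so they diverge. ∎

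## 6. Proof of Theorem 3

By Theorem 1, there is a time $t_*$, independent of the disturbance signals, after which $|X|\le C\eta$. Assume $\eta<1$. Define $T$ by $e^{-\lambda T}=\eta$, and put $\Delta=\eta^2+\mu\,m(\mu)$. We must show that

$$\sqrt\mu\,\mathcal U(x_0)=\sqrt\mu\,\mathcal U_0+O(\Delta).$$

**Step 1: a response formula.** After $t_*$, we have

$$y,\psi=O(\eta),\quad r=O(\eta^2),\quad e=-\delta\sin\theta+O(\eta^2),\quad \dot y=B^\top KB\cos\theta+O(\eta).$$

Therefore

$$X=Z+\mu B\sin\theta+O(\eta^2), \tag{9}$$

$$f=w-B\delta\sin\theta+\mu G\sin\theta+\mu B(B^\top KB)\cos^2\theta\sin\theta+O(\eta^2). \tag{10}$$

Let $\varphi$ be continuous and $2\pi$-periodic with $|\varphi|\le1$. Let $\Psi$ be the primitive of $\varphi-\langle\varphi\rangle$ that vanishes at zero; it is periodic. Since $\mu\dot\theta=1+\psi$,

$$\varphi(\theta)-\langle\varphi\rangle=\mu\tfrac d{ds}\Psi(\theta)-(\varphi(\theta)-\langle\varphi\rangle)\psi.$$

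Let $I=[t-T,t]\subset[t_*,\infty)$. For Lipschitz $k$, integration by parts gives

$$\Big|\int_Ik\,(\varphi(\theta)-\langle\varphi\rangle)\Big|\le C\mu\Big(\sup_I|k|+\int_I|k'|\Big)+C\eta\int_I|k|. \tag{11}$$

Apply variation of constants to (7) on $I$. The initial term is $O(\eta^2)$. By (11), the fourth term of (10) contributes $O(\mu\eta)$, because $\cos^2\theta\sin\theta$ has mean zero.

For the third term, let $G_\mu(s)=\mu^{-1}\int_s^{s+\mu}G$. Then $|G-G_\mu|\le m(\mu)$ and $|G_\mu'|\le m(\mu)/\mu$. Applying (11) with $k=\Phi(t,\cdot)G_\mu$ shows that this term contributes $O(\Delta)$. Thus

$$Z(t)=\int_I\Phi(t,s)\big[w-B\delta\sin\theta\big]\,ds+O(\Delta). \tag{12}$$

**Step 2: upper bound.** For $|p|=1$, put $k(s)=p^\top\Phi(t,s)B(s)$. Then $k'=-p^\top\Phi(t,s)G(s)$. Applying (11) to $|k|$ and $\varphi=|\sin|$ gives

$$\int_I|k|\,|\sin\theta|=\frac2\pi\int_I|k|+O(\eta). \tag{13}$$

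Now (9), (12) and (13) give $p^\top X(t)\le\sqrt\mu\,\Gamma(t,p)+C\Delta$. Maximize over $p$ and let $t\to\infty$.

**Step 3: lower bound.** Choose $t_j\to\infty$ and unit vectors $p_j$ with $\Gamma(t_j,p_j)\to\mathcal U_0$. We may assume that the intervals $I_j=[t_j-T,t_j]$ are disjoint and lie after $t_*$.

Let $k_j(s)=p_j^\top\Phi(t_j,s)B(s)$, and let $\operatorname{sat}$ denote projection onto $[-1,1]$. On $I_j$ use

$$w(s)=\bar w\,\frac{\Phi(t_j,s)^\top p_j}{|\Phi(t_j,s)^\top p_j|},\qquad \delta(s)=-\bar\delta\operatorname{sat}\Big(\frac T\eta\,k_j(s)\sin\theta(s)\Big).$$

Set both signals to zero elsewhere. This feedback is bounded and locally Lipschitz in $X$. It therefore defines a solution, along which $w$ and $\delta$ are admissible piecewise continuous signals.

We have $z\operatorname{sat}(Tz/\eta)\ge|z|-\eta/T$. Also, the interval $[0,t_j-T]$ contributes $O(\eta^2)$ to $\sqrt\mu\,\Gamma(t_j,p_j)$. So (12) and (13) give

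$$p_j^\top Z(t_j)\ge\sqrt\mu\,\Gamma(t_j,p_j)-\mu|p_j^\top B(t_j)|-C\Delta.$$

For small $\eta$ we have $\mu\dot\theta\ge1/2$. Hence there is $t_j'\in[t_j,t_j+4\pi\mu]$ with

$$p_j^\top B(t_j)\sin\theta(t_j')=|p_j^\top B(t_j)|.$$

Between $t_j$ and $t_j'$, $Z$ changes by $O(\mu\eta)$ and $B$ changes by $O(\mu)$. By (9),

$$|X(t_j')|\ge\sqrt\mu\,\Gamma(t_j,p_j)-C\Delta.$$

This proves the lower bound.

**Step 4: the ratio.** Suppose $|B(t)|\ge2c>0$ along a sequence of times tending to infinity. At these times take $p=B(t)/|B(t)|$. Since $k'$ is uniformly bounded, $k\ge c$ on an interval of fixed length ending at $t$. Also $|\Phi^\top p|\ge k/\bar B$. Hence $\mathcal U_0\ge c'E$ for a constant $c'>0$.

The relative error is therefore $O(\eta+m(\mu))$. This tends to zero when $G$ is uniformly continuous. ∎

## 7. Global stability

### Proof of Theorem 4

Here $w=0$ and $a\le1$. Fix $T$ with $|K|\,|K^{-1}|M^2e^{-2\lambda T}<1$. Let $\Omega=\{z:\operatorname{dist}(z,[0,T])<\varrho\}$.

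By Montel's theorem, every sequence of translates $(A_j,B_j)=(A,B)(t_j+\cdot)$, $t_j\ge0$, has a subsequence converging locally uniformly on $\Omega$. Any limit $(A^*,B^*)$ satisfies $S^*\le0$ and (H2) on $[0,T]$. It also has the following property.

**(O)** No nonzero solution of $\dot Y=A^*Y$ satisfies both $Y^\top S^*Y\equiv0$ and $B^{*\top}KY\equiv0$ on $[0,T]$.

Indeed, such a solution would have $V(Y)$ constant and would solve $\dot Y=H^*Y$. This contradicts the choice of $T$.

**Step 1: large states.** We claim that there are $R_*\ge\max\{1,r_0\}$ and $\mu_0>0$ such that, for $\mu\le\mu_0$, $\bar\delta\le\delta_*$ and all $t\ge0$,

$$|X(t)|\ge R_*\quad\Longrightarrow\quad V(X(t+T))\le V(X(t))-T/2. \tag{14}$$

Suppose not. After translating time, we obtain solutions $X_j$ on $[0,T]$ that violate the conclusion, with $\mu_j\to0$ and $R_j=|X_j(0)|\to\infty$. Let

$$\dot Y_j=A_jY_j,\qquad Y_j(0)=X_j(0)/R_j.$$

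Along a subsequence, $(A_j,B_j,Y_j)\to(A^*,B^*,Y)$ locally uniformly on $\Omega$, with $|Y(0)|=1$. Since $|v|\le1$, we have $X_j=R_jY_j+O(1)$ on $[0,T]$.

If $Y^\top S^*Y\not\equiv0$ on $[0,T]$, then

$$V(X_j(T))-V(X_j(0))=R_j^2\Big(\int_0^TY^\top S^*Y+o(1)\Big)\to-\infty,$$

a contradiction. So by (O), the holomorphic function $\beta=2B^{*\top}KY$ is not identically zero.

Put $\beta_j=2B_j^\top KY_j$. Along $X_j$ we have $|b-R_j\beta_j|\le C_0$ for a constant $C_0$. Fix $\delta'\in(\delta_*,\pi/2)$, and put $\Lambda=C_0+1/\cos\delta'$.

Choose a contour in $\Omega$ that surrounds $[0,T]$ and avoids the zeros of $\beta$. By Rouché's theorem, for large $j$ each of the equations $\beta_j=\pm\Lambda/R_j$ has at most $N$ solutions in $[0,T]$, with $N$ independent of $j$. These points divide $[0,T]$ into at most $2N+1$ intervals, of three types.

* **$|R_j\beta_j|\le\Lambda$.** Here $\mu_j\dot\theta\le1+\Lambda+C_0$. The total length of these intervals tends to zero, because $\beta_j\to\beta$ uniformly and $\beta$ has finitely many zeros in $[0,T]$.
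* **$R_j\beta_j\ge\Lambda$.** Here $b\cos\delta'\ge1$. Whenever $\theta$ is within $\delta'-\delta_*$ of $\pi+2\pi\mathbb Z$, we have $v\le-\cos\delta'$, and so $\mu_j\dot\theta=a+bv\le0$ a.e. Thus $\theta$ cannot cross any of these arcs upward. It increases by at most $2\pi$ over the interval.
* **$R_j\beta_j\le-\Lambda$.** The same argument applies, with arcs centered at $2\pi\mathbb Z$.

Consequently,

$$V(X_j(T))-V(X_j(0))=\mu_j(\theta(T)-\theta(0))-T\le2\pi(2N+1)\mu_j+o(1)-T.$$

The right side tends to $-T$. This contradiction proves (14).

**Step 2: intermediate states.** We claim that there are $\eta_1\in(0,\eta_*]$ and $\kappa\in(0,T/2]$ such that, for $\eta\le\eta_1$ and all $t\ge0$,

$$r_0\le|X(t)|\le R_*\quad\Longrightarrow\quad V(X(t+T))\le V(X(t))-\kappa. \tag{15}$$

Otherwise, Montel's theorem and Lemma 8 give a limit solution for some $(A^*,B^*)$ with $X(0)\ne0$ and $V(X(T))\ge V(X(0))$.

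Since $a\le1$, (5) gives $\dot V\le0$, with equality only if $a=1$ and $b=0$. Hence $a\equiv1$ and $b\equiv0$, so $u=0$ a.e. This contradicts (O).

**Step 3: conclusion.** Take $\omega_0=1/\mu_0$. For $0\le s\le T$, we always have $|X(t+s)|\le C(|X(t)|+1)$.

Suppose $\eta\le\eta_1$. Let $k\ge0$ be the first integer with $|X(kT)|\le r_0$. By (14) and (15), $k\le V(X(0))/\kappa$, and $|X(t)|\le C|X(0)|$ for $t\le kT$. Applying Lemma 6(b) from time $kT$ gives the theorem.

Suppose $\eta>\eta_1$. Let $k\ge0$ be the first integer with $|X(kT)|\le R_*$. By (14), $kT\le2V(X(0))$, and $|X(t)|\le C|X(0)|$ for $t\le kT$. On each later interval $[iT,(i+1)T]$, either the state starts in the ball of radius $R_*$, or $V$ ends lower than it started. By induction, $|X(t)|\le C\le(C/\eta_1)\eta$ for all $t\ge kT$. The theorem follows in this case too. ∎

### Proof of Proposition 5

(a) Along $\dot x=Ax$, the quantity $x^\top Kx$ is constant. Choose the sawtooth signal $\delta(t)\in[-\pi/2,\pi/2)$ that makes the cosine in (1) vanish along this motion. Then the motion solves (1).

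(b) Here $\mu\dot\theta=1+b\cos\theta$, so $\theta$ crosses zeros of the cosine only upward. Hence $\theta(t)\ge\theta(0)-\pi$, which is the assertion.

(c) The function $H=-B^2$ is periodic with negative mean, so (H2) holds. Fix $\mu$, and choose $N$ with $\mu\pi(N-2)\ge2\pi+1$.

Since $B$ changes sign infinitely often, there are disjoint closed intervals $I_1<\dots<I_N$ in $[0,2\pi]$, of positive length, on which $B$ is nonzero with alternating signs.

Let $\Lambda>0$. Since $|\dot X|\le1$, a sufficiently large $|X(0)|$ ensures that $X$ keeps its sign on $[0,2\pi]$ and that $|b|\ge\Lambda$ on each $I_i$.

Suppose $b\cos\theta\ge0$ throughout some $I_i$. Then $\theta$ stays in one interval between consecutive zeros of the cosine, and $\mu\dot\theta\ge1+\Lambda|\cos\theta|$ there. Hence

$$|I_i|\le\mu\int_{-\pi/2}^{\pi/2}\frac{d\theta}{1+\Lambda\cos\theta}.$$

This is impossible once $\Lambda$ is large.

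So each $I_i$ contains a time at which $b\cos\theta<0$. Thus $\cos\theta$ changes sign at least $N-1$ times. As in (b), all crossings are upward, so $\theta(2\pi)-\theta(0)\ge(N-2)\pi$. Therefore

$$X(2\pi)^2-X(0)^2\ge\mu\pi(N-2)-2\pi\ge1.$$

The required size of $|X(0)|$ does not depend on the initial phase. The argument therefore repeats on every period, and $|X(t)|\to\infty$. ∎

## 8. Scope

Lemma 6(a) is fully explicit. The thresholds $\eta_0$ and $\omega_0$ in Theorems 1, 3 and 4 come from compactness arguments, and we do not compute them. The necessity part of Theorem 1 uses disturbances of size $o(\sqrt\omega)$, so it characterizes the robust region of attraction. The divergence in Corollary 2(b) also holds without disturbances. We do not treat the input delays considered in the second theorem of [1].
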